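\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\setlist[enumerate,2]{label={\upshape(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\modc}{\mathsf{mod}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{A short proof of Clifford's theorem for bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C20, 16G10, 18E10}
\keywords{Clifford's theorem, bricks, semibricks, wide subcategories, Schur's lemma}

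\begin{abstract}
Let $N$ be a normal subgroup of a finite group $G$ and $k$ a field.
Kozakai and Sakai extended Clifford's theorem to the simple objects of any wide
subcategory of $\modc kG$ which is stable under $k[G/N]\otimes_k-$.
We give a self-contained proof based on Schur's lemma.
We fix one simple quotient of the restricted module and show that every
indecomposable summand has a translate which maps isomorphically onto it.
This gives the semisimplicity and the conjugacy of the summands in a single step.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Clifford theory compares the modules over a finite group with the modules over a
normal subgroup. It begins with the following result of \cite{C}.

\begin{theorem}[Clifford's theorem]\label{thm:classical}
Let $N$ be a normal subgroup of a finite group $G$ and $k$ a field.
The restriction to $N$ of a simple $kG$-module is semisimple, and its homogeneous
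components form a single $G$-orbit. In particular, its simple summands all have
the same dimension and the same multiplicity.
\end{theorem}

Clifford theory has since been carried to many other settings, among them
equivariantizations of fusion categories \cite{BN}, orbit categories \cite{Z}, and
support $\tau$-tilting modules \cite{BMM,KK}.

We are concerned with its version for \emph{bricks}, the modules whose endomorphism
rings are division algebras. A \emph{semibrick} is a direct sum of bricks with no
nonzero maps between non-isomorphic ones. By Ringel \cite{Rin}, bricks and
semibricks are exactly the simple and semisimple objects of wide subcategories; see
\cite{As} for their role in $\tau$-tilting theory. A brick need not restrict to a
semibrick, but Kozakai and Sakai \cite{KS} found a condition under which it does.
Following them, we call a subcategory $\WW$ of $\modc kG$ \emph{stable under
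$k[G/N]\otimes_k-$} if this functor sends $\WW$ into itself, and we write
$\Ind^{-1}(\WW)$ for the category of $kN$-modules whose induced modules lie in
$\WW$. Their main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 3.8]{KS}}; see Theorem \ref{thm:main}]\label{thm:intro}
Let $S$ be a simple object of a wide subcategory $\WW$ of $\modc kG$ which is stable
under $k[G/N]\otimes_k-$. Then $\Res S$ is semisimple in $\Ind^{-1}(\WW)$, and hence
is a semibrick. Its homogeneous components form a single $G$-orbit, and its
indecomposable summands all have the same dimension and the same multiplicity.
\end{theorem}

The case $\WW=\modc kG$ is Theorem \ref{thm:classical}. The proof in \cite{KS}, the
only earlier one we know, follows the classical pattern. For a simple subobject $U$
of $\Res S$, it constructs a surjection $\Res\Ind U\to\Res S$, decomposes the source
by Mackey's formula, and splits the surjection by the theory of semisimple objects
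in an abelian category. The indecomposable summands of $\Res S$ are then identified
with conjugates of $U$ by the uniqueness of direct sum decompositions.

We replace these steps by one application of Schur's lemma. Fix a simple
\emph{quotient} $q\colon\Res S\to Q$. Given an indecomposable summand $T$, choose a
simple subobject $U$ \emph{inside $T$}. The translates of $U$ span $S$, so $q$ is
nonzero on some $gU$ and therefore maps it isomorphically onto $Q$. Thus $U$ splits
off, which forces $T=U$. So $T$ is simple, and it is conjugate to a module $Q$ that
does not depend on $T$. We need neither Mackey's formula, nor the Krull--Schmidt
theorem, nor the fact that a sum or a quotient of semisimple objects is semisimple.

The remaining ingredients are not new, although we prove them all. The category
$\Ind^{-1}(\WW)$ and its properties in Lemma \ref{lem:V} are due to \cite{KS}.
Spanning $S$ by translates and passing to homogeneous components go back to
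\cite{C}, and both are used in \cite{KS}. The idea of splitting off a minimal
submodule by means of a maximal one is borrowed from the standard proof that an
artinian ring with zero radical is semisimple \cite[(4.14)]{Lam}. The point here is
that the translates of a single maximal subobject suffice, so that the splitting
also proves conjugacy.

\medskip
\noindent
{\bf Organization.}
Section \ref{sec:pre} contains the elementary facts that we use.
In Section \ref{sec:Clifford} we prove the theorem and recall how it applies to
normal subgroups of $p$-power index.

\medskip
\noindent
{\bf Conventions and notation.}
The field $k$ is arbitrary, $G$ is a finite group, and $N$ is a normal subgroup of
$G$. Modules are finite dimensional left modules, and $\modc\Lambda$ is the category
of such modules over a finite dimensional $k$-algebra $\Lambda$. Subcategories are
full, contain $0$, and are closed under isomorphisms and finite direct sums. We
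write $\Res$ for restriction from $G$ to $N$ and $\Ind=kG\otimes_{kN}-$ for
induction. The group $G$ acts diagonally on tensor products over $k$.

\section{Preliminaries}\label{sec:pre}

\subsection{Wide subcategories and semibricks}

\begin{definition}
A subcategory $\CC$ of $\modc\Lambda$ is \emph{wide} if it is closed under kernels,
cokernels and extensions. A \emph{subobject} of $X\in\CC$ is then a submodule of $X$
which lies in $\CC$. A nonzero object is \emph{simple} if its only subobjects are
$0$ and itself, and a direct sum of simple objects is \emph{semisimple}.
\end{definition}

Since kernels in $\CC$ are the kernels of module maps, these are the usual notions
for the abelian category $\CC$.

\begin{lemma}\label{lem:wide}
Let $\CC$ be a wide subcategory of $\modc\Lambda$.
\begin{enumerate}
\item $\CC$ is closed under images and direct summands.
\item Each nonzero object of $\CC$ has a simple subobject and a simple quotient.
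\item \textup{(Schur's lemma)} A nonzero map between simple objects of $\CC$ is an
isomorphism. Consequently, semisimple objects are semibricks.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An image is the kernel of a cokernel, and a summand is the image of an
idempotent.
(2) Take a nonzero submodule, respectively quotient, of least dimension among those
lying in $\CC$.
(3) The kernel is a proper subobject and the image is a nonzero subobject.
\end{proof}

\subsection{Induction functors and restriction functors}\label{sec:indres}

Let $M$ be a $kG$-module and $g\in G$. Since $N$ is normal, the translate
$gX\subseteq M$ of a $kN$-submodule $X$ is again a $kN$-submodule. Translation by
$g$ permutes the $kN$-submodules of $M$ and preserves inclusions, sums and
dimensions. It also preserves the relation of being isomorphic, because an
isomorphism $f\colon X\to Y$ gives an isomorphism $gfg^{-1}\colon gX\to gY$.

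\begin{lemma}\label{lem:iso}
For $M$, $X$ and $g$ as above, there are isomorphisms of $kG$-modules
\[
\Ind\Res M\cong k[G/N]\otimes_k M
\qquad\text{and}\qquad
\Ind(gX)\cong\Ind X.
\]
\end{lemma}

\begin{proof}
For $h\in G$, the first is $h\otimes m\mapsto hN\otimes hm$, with inverse
$hN\otimes m\mapsto h\otimes h^{-1}m$. The second is
$h\otimes gx\mapsto hg\otimes x$, with inverse $h\otimes x\mapsto hg^{-1}\otimes gx$.
\end{proof}

\section{Clifford's theorem for bricks}\label{sec:Clifford}

Let $\WW$ be a wide subcategory of $\modc kG$ stable under $k[G/N]\otimes_k-$, let
$S$ be a simple object of $\WW$, and put
\[
\VV=\Ind^{-1}(\WW)=\{X\in\modc kN\mid \Ind X\in\WW\}.
\]
For $kN$-modules, the words \emph{subobject} and \emph{simple} will always refer to
$\VV$.

\begin{lemma}\label{lem:V}
The subcategory $\VV$ is wide and contains $\Res S$. Translation by any $g\in G$
permutes the simple subobjects of $\Res S$.
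\end{lemma}

\begin{proof}
As $kG$ is free over $kN$, the functor $\Ind$ is exact, so $\VV$ is wide. The first
isomorphism of Lemma \ref{lem:iso} gives $\Res S\in\VV$. By the second, translation
permutes the subobjects of $\Res S$, and hence the minimal nonzero ones.
\end{proof}

We now state Theorem \ref{thm:intro} in detail.

\begin{theorem}\label{thm:main}
With $\WW$ and $S$ as above, the following hold.
\begin{enumerate}
\item $\Res S$ is a semisimple object of $\Ind^{-1}(\WW)$, and hence a semibrick.
\item Let $\Res S=T_1^{a_1}\oplus\cdots\oplus T_n^{a_n}$ be any decomposition with
$a_i\geq1$ and with the $T_i$ indecomposable and pairwise non-isomorphic. Then
\begin{enumerate}
\item translation by $G$ permutes the submodules $T_1^{a_1},\ldots,T_n^{a_n}$
transitively;
\item neither $\dim_kT_i$ nor $a_i$ depends on $i$.
\end{enumerate}
\end{enumerate}
\end{theorem}

By Lemma \ref{lem:wide} (2), we can fix a surjection $q\colon\Res S\to Q$ onto a
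simple object $Q$ of $\VV$. Both parts of the theorem come from the next lemma.

\begin{lemma}\label{lem:key}
Every indecomposable direct summand $T$ of $\Res S$ is simple, and $gT\cong Q$ for
some $g\in G$.
\end{lemma}

\begin{proof}
Being a summand of $\Res S$, the module $T$ lies in $\VV$, so it has a simple
subobject $U$. The multiplication map $\Ind U\to S$ is a nonzero morphism in $\WW$,
so its image $\sum_{g\in G}gU$ equals $S$. Hence $q(gU)\neq0$ for some $g\in G$.
Since $gU$ is simple by Lemma \ref{lem:V}, Schur's lemma shows that $q$ maps $gU$
isomorphically onto $Q$. Thus $\Res S=gU\oplus\Ker q$. Translating by $g^{-1}$ and
intersecting with $T\supseteq U$, we obtain
\[
T=U\oplus(T\cap g^{-1}\Ker q).
\]
As $T$ is indecomposable, $T=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The finite dimensional module $\Res S$ is a direct sum of indecomposable
modules, and these are simple by Lemma \ref{lem:key}. It is a semibrick by Lemma
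\ref{lem:wide} (3).

(2) Identify each $T_i$ with one of its copies in the decomposition; it is simple by
Lemma \ref{lem:key}. For a simple object $X$, let $H(X)$ be the sum of all
submodules of $\Res S$ isomorphic to $X$. By Schur's lemma, such a submodule has
zero projection to $T_j^{a_j}$ unless $X\cong T_j$. So $H(X)=T_j^{a_j}$ if
$X\cong T_j$, and $H(X)=0$ if there is no such $j$. Translation preserves sums and
the relation of being isomorphic, so for every $g\in G$ we have
\[
g(T_i^{a_i})=gH(T_i)=H(gT_i).
\]
This submodule is nonzero and $gT_i$ is simple, so it is one of the $T_j^{a_j}$.
For the element $g$ that Lemma \ref{lem:key} attaches to $T_i$, it equals $H(Q)$.
Thus every $T_i^{a_i}$ lies in the orbit of $H(Q)$, which proves (a). The same
element gives $\dim_kT_i=\dim_kQ$ and $a_i\dim_kQ=\dim_kH(Q)$, which proves (b).
\end{proof}

\begin{remark}
The stability of $\WW$ was used only through the condition
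$k[G/N]\otimes_kS\in\WW$. Closure under extensions was used only to pass the same
property to $\VV$.
\end{remark}

We close with the principal special case. Its deduction from the theorem is that of
\cite{KS}, and it is the only place where we rely on an outside result.

\begin{corollary}[{\cite[Corollary 3.11]{KS}}]
If $k$ has characteristic $p>0$ and $G/N$ is a $p$-group, then every brick $S$ in
$\modc kG$ restricts to a semibrick for which Theorem \ref{thm:main} \textup{(2)}
holds.
\end{corollary}

\begin{proof}
By \cite[1.2]{Rin}, the modules having a filtration with all factors isomorphic to
the brick $S$ form a wide subcategory $\WW$ in which $S$ is simple. All composition
factors of $k[G/N]$ are trivial, so $k[G/N]\otimes_kW$ is filtered by copies of $W$
for each $W\in\WW$. Hence $\WW$ is stable under $k[G/N]\otimes_k-$, and Theorem
\ref{thm:main} applies.
\end{proof}

\end{document}
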